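# A short proof of the consistency of spectral seriation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natik and Smith showed that, for a graph sampled from a Robinson graphon, sorting the vertices by the Fiedler vector approximately recovers their order. We give a short proof. The key step replaces a Fiedler function $f$ by its variation $\int_0^x|f'|$ and applies Chebyshev's integral inequality. This shows that every Fiedler function is monotone, and hence that the Fiedler value is simple. The proof improves the error exponent from $1/3$ to $1/2$. A short addition shows that the plain algorithm attains the maximum error previously proved only after post-processing. We also make explicit a regularity condition used tacitly in the original proof, and show that it cannot be omitted.

## 1. Results

### Setting

Let $w:[0,1]^2\to[0,1]$ be symmetric and *Robinson*: for each $y$, the function $w(\cdot,y)$ is nondecreasing on $[0,y]$ and nonincreasing on $[y,1]$. Fix $\tau\in[0,1)$ and put $\rho=N^{-\tau}$. Join the vertices $i<j$ of $\{1,\dots,N\}$ independently with probability $\rho\,w(i/N,j/N)$, and let $A$ be the adjacency matrix.

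*Spectral seriation* [1] takes an eigenvector $v$ for the second smallest eigenvalue of $\operatorname{diag}(A\mathbf 1)-A$. It returns the rank $\hat\sigma(i)$ of each entry $v_i$, breaking ties arbitrarily. As usual, all error bounds allow $\hat\sigma$ to be replaced by its reversal $N+1-\hat\sigma$.

On $L^2[0,1]$, with norm $\|\cdot\|$, define
$$Lf(x)=\int_0^1w(x,y)\,(f(x)-f(y))\,dy=d(x)f(x)-Wf(x),$$
where $d(x)=\int_0^1w(x,y)\,dy$ and $W$ has kernel $w$. Let $\mathcal H$ be the space of mean-zero functions, and put
$$m=\inf d,\qquad \lambda=\inf\{\langle Lf,f\rangle: f\in\mathcal H,\ \|f\|=1\}.$$
The hypotheses are:

- **(H1)** $w$ is $K$-Lipschitz in each variable.
- **(H2)** $\partial_xw\ne0$ almost everywhere.
- **(H3)** $\lambda<m$.

### Previous results

Natik and Smith [10] assume (H1)–(H3), and also that $d'$ exists everywhere and has countably many zeros. Their main theorem states that, for $\eta<(1-\tau)/3$, $\gamma>1$ and large $N$,
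$$\mathbb P\Big(\sum_i|\hat\sigma(i)-i|\le C(w)N^{2-\eta}\Big)\ge1-e^{-\log^\gamma N}.\tag{1}$$
This includes their version with a fixed failure probability. For $\tau=0$, under a further assumption, they show that a post-processed estimator has maximum error at most $a\sqrt{N\log^\gamma N}$ for any fixed $a>0$.

I know of no other proof of (1). Earlier analyses of spectral seriation treat the noiseless case [1] or particular models [5, 12]. Maximum errors of order $\sqrt N$ up to logarithms, or smaller, are known for other algorithms under other hypotheses [6, 7, 8].

### A tacit hypothesis

The proof in [10] uses (H2) at every $x$. It also tacitly uses continuity of $\partial_xw$ in $x$, when it asserts that eigenfunctions are $C^1$. In that setting
$$s(x)=\int_0^1|\partial_xw(x,y)|\,dy$$
is continuous and positive. We use only the following consequence.

- **(H4)** $\operatorname{ess\,inf}s>0$.

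This loses no case in which the original proof is valid: Proposition 3 shows that (H4) is *equivalent* to the lower bound on the slope of the Fiedler function on which that proof rests. With no such condition, (1) is false (Section 5), although we show that consistency still holds.

### What is proved here

**Theorem 1.** *Assume (H1)–(H3). There are $C$ and $N_0$, depending only on $w$ and $\tau$, with the following property. Let $N\ge N_0$, $\log N\le t\le\sqrt{\rho N}$ and $\varepsilon=\sqrt{t/(\rho N)}$. Then, with probability at least $1-e^{-t}$:*

*(a) If (H4) holds, then $\sum_i|\hat\sigma(i)-i|\le CN^2\varepsilon$.*

*(b) We have $\max_i|\varphi(\hat\sigma(i)/N)-\varphi(i/N)|\le C\varepsilon$, where $\varphi$ is the continuous, strictly increasing function of Proposition 3. Hence $\max_i|\hat\sigma(i)-i|$ is $o(N)$, and it is at most $CN\varepsilon$ if (H4) holds.*

Taking $t=\log^\gamma N$ in (a) and $t=(a/C)^2\log^\gamma N$ in (b) gives:

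**Corollary 2.** *Under (H1)–(H4), the bound (1) holds for every $\eta<(1-\tau)/2$, with constant $1$. If $\tau=0$, then for all $a>0$ and $\gamma>1$ there is $\delta>0$ such that, for large $N$,*
$$\mathbb P\Big(\max_i|\hat\sigma(i)-i|\le a\sqrt{N\log^\gamma N}\Big)\ge1-e^{-\delta\log^\gamma N}.\tag{2}$$

**Sections 2 and 3 are the entire proof of the main theorem.** They simplify [10] in two places.

- The original proof develops $C^1$ regularity of eigenfunctions, identifies the spectrum of an auxiliary operator, applies a Krein–Rutman theorem for noncompact operators, and then proves simplicity separately. One variational argument replaces all of this. It needs no Perron–Frobenius theory and no hypothesis on $d'$.
- The original proof counts inversions at two scales and uses the Diaconis–Graham inequality. We use only that sorting is a contraction, which also gives the better exponent.

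Beyond elementary spectral theory, these two sections quote only Weyl's theorem on the essential spectrum and the matrix Bernstein inequality.

The remaining sections are supplements. Section 4 proves (b), and Section 5 discusses the hypotheses. The appendix recovers the bound for the post-processed estimator, so all the main results of [10] are covered.

## 2. Every Fiedler function is monotone

**Proposition 3.** *Assume (H1)–(H3). Then $\lambda>0$, and there is a strictly increasing Lipschitz function $\varphi\in\mathcal H$ with $\|\varphi\|=1$ and $L\varphi=\lambda\varphi$. For some $g>0$,*
$$\|(L-\lambda)z\|\ge g\|z\|\qquad\text{for all }z\in\mathcal H\text{ with }z\perp\varphi.\tag{3}$$
*Moreover, $\operatorname{ess\,inf}\varphi'>0$ if and only if (H4) holds.*

*Proof.* The operator $L$ is self-adjoint and preserves $\mathcal H$. It is multiplication by $d$ minus the compact operator $W$. Compact perturbations preserve the essential spectrum (Weyl's theorem [11, §XIII.4]). So $\lambda<m$ is an isolated eigenvalue of $L|_{\mathcal H}$. Let $E$ be its eigenspace. Each $f\in E$ is Lipschitz, because $f=Wf/(d-\lambda)$.

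For any Lipschitz $f$, differentiation under the integral sign gives, almost everywhere,
$$((L-\lambda)f)'=(d-\lambda)f'-Qf,\qquad Qf(x):=\int_0^1\partial_xw(x,y)\,(f(y)-f(x))\,dy.\tag{4}$$
By the Robinson property, $(y-x)\,\partial_xw(x,y)\ge0$.

**Monotonicity.** Let $f\in E$. Let $F\in\mathcal H$ be the antiderivative of $|f'|$, so that $F$ is nondecreasing and $|f(y)-f(x)|\le|F(y)-F(x)|$. By (4),
$$(d-\lambda)F'=|Qf|\le\int_0^1|\partial_xw|\,|f(y)-f(x)|\,dy\le\int_0^1|\partial_xw|\,|F(y)-F(x)|\,dy=QF.\tag{5}$$
By (4) again, the Lipschitz function $Y=(L-\lambda)F$ is nonincreasing. Since $F$ is nondecreasing and has mean zero, we get Chebyshev's inequality
$$\langle(L-\lambda)F,F\rangle=\tfrac12\iint(Y(x)-Y(y))(F(x)-F(y))\,dx\,dy\le0.$$
But $L-\lambda$ is positive semidefinite on $\mathcal H$. Hence $Y=0$, and equality holds throughout (5).

By (H2) and continuity, $|f(y)-f(x)|=|F(y)-F(x)|$ for all $x,y$. In particular $|f(1)-f(0)|=\int_0^1|f'|$, so $f$ is monotone.

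**Simplicity.** The linear map $f\mapsto f(1)-f(0)$ is therefore injective on $E$. So $E$ is spanned by one nondecreasing unit function $\varphi$, and (3) follows because $\lambda$ is isolated.

**Slope.** By (4),
$$(d(x)-\lambda)\varphi'(x)=\int_0^1|\partial_xw(x,y)|\,|\varphi(y)-\varphi(x)|\,dy.$$
The right side is positive almost everywhere, by (H2) and because $\varphi$ is not constant. Thus $\varphi$ is strictly increasing, and $\lambda=\frac12\iint w(x,y)(\varphi(x)-\varphi(y))^2\,dx\,dy>0$.

For $0<r<1$, put $\omega_r=\min_{|x-y|\ge r}|\varphi(x)-\varphi(y)|>0$. The right side above lies between $\omega_r(s(x)-2Kr)$ and $2\|\varphi\|_\infty s(x)$. Since $0<m-\lambda\le d-\lambda\le1$, taking $r$ small proves the last assertion. ∎

Identity (4) appears in [10] and is the continuous form of the differencing in [1]. Passing from $f$ to its variation is a classical device for birth–death chains (see [9]), where it leaves the energy unchanged. Here it can increase the energy, and Chebyshev's inequality takes the place of that invariance.

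## 3. Proof of Theorem 1(a)

Throughout, $N$ is large and implied constants depend only on $w$ and $\tau$. Note that $N^{-1/2}\le\varepsilon\le N^{-(1-\tau)/4}$.

Identify $u\in\mathbb R^N$ with the step function equal to $u_i$ on $I_i=((i-1)/N,i/N]$. Thus $\|u\|^2=\frac1N\sum_i u_i^2$. From now on, $f_i$ denotes the average of $\varphi$ over $I_i$. The vector $f$ is increasing, has mean zero, and satisfies $\|f-\varphi\|_\infty=O(1/N)$.

**Concentration.** Put
$$p_{ij}=w(i/N,j/N),\qquad \hat L=\frac{\operatorname{diag}(A\mathbf 1)-A}{\rho N},\qquad \bar L=\mathbb E\hat L,\qquad Z=\hat L-\bar L.$$
We have $(\bar Lu)_i=\frac1N\sum_jp_{ij}(u_i-u_j)$, and $p_{ij}=w+O(\varepsilon)$ on $I_i\times I_j$. Hence, pointwise,
$$|\bar Lu-Lu|\le O(\varepsilon)\,(|u|+\|u\|).\tag{6}$$

The matrix Bernstein inequality [13, Theorem 1.4] concerns independent centred symmetric $n\times n$ matrices $X_k$ with $\|X_k\|\le b$ and $\|\sum\mathbb EX_k^2\|\le V$. It states that
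$$\mathbb P\Big(\Big\|\sum X_k\Big\|\ge r\Big)\le2n\exp\Big(-\frac{r^2}{2V+2br/3}\Big).\tag{7}$$
For $b=2/(\rho N)$, $V=4/(\rho N)$ and $r=6\varepsilon\le1$, the right side is at most $2ne^{-3t}$. These values apply to
$$Z=\sum_{i<j}\frac{A_{ij}-\rho p_{ij}}{\rho N}\,\Delta_{ij},\qquad\Delta_{ij}=(e_i-e_j)(e_i-e_j)^{\mathsf T},$$
because $\Delta_{ij}^2=2\Delta_{ij}$, $\sum_{i<j}\Delta_{ij}\preceq NI$ and $\operatorname{Var}A_{ij}\le\rho$. So $\|Z\|\le6\varepsilon$, except with probability $2Ne^{-3t}\le e^{-t}/2$. Together with (6), this gives
$$\|\hat Lu-Lu\|\le O(\varepsilon)\|u\|\qquad\text{for all }u\in\mathbb R^N.\tag{8}$$

**The Fiedler vector.** The second smallest eigenvalue $\hat\lambda$ of $\hat L$ is the minimum of its Rayleigh quotient over mean-zero vectors. By (8), $\hat\lambda\ge\lambda-O(\varepsilon)$. The test vector $f$ gives $\hat\lambda\le\lambda+O(\varepsilon)$.

In particular $\hat\lambda>0$, so $v$ has mean zero. Normalise $\|v\|=1$ and choose its sign so that $v=a\varphi+z$ with $a\ge0$ and $z\perp\varphi$. By (3) and (8),
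$$g\|z\|\le\|(L-\lambda)v\|\le\|Lv-\hat Lv\|+|\hat\lambda-\lambda|=O(\varepsilon).$$
Since $1-a\le1-a^2=\|z\|^2$, it follows that
$$\|v-f\|=O(\varepsilon).\tag{9}$$

**Sorting.** The vectors $v$ and $f\circ\hat\sigma$ are similarly ordered. By the rearrangement inequality, $\|v-f\circ\hat\sigma\|\le\|v-f\|$, and so
$$\|f\circ\hat\sigma-f\|\le2\|v-f\|.\tag{10}$$
Under (H4) we have $\varphi'\ge c>0$ almost everywhere, so $|f_j-f_i|\ge c|j-i|/N$. Therefore
$$\frac c{N^2}\sum_i|\hat\sigma(i)-i|\le\frac1N\sum_i|f_{\hat\sigma(i)}-f_i|\le\|f\circ\hat\sigma-f\|=O(\varepsilon).$$
This proves Theorem 1(a), and with it the main theorem of [10]. ∎

## 4. Proof of Theorem 1(b)

Inequality (10) also holds in the maximum norm, because the $k$th smallest entry of a vector is 1-Lipschitz in that norm. It therefore suffices to show that $u=v-f$ satisfies $\|u\|_\infty=O(\varepsilon)$. We use a truncated Neumann series, in the spirit of [4]. Entrywise bounds for Fiedler vectors of block models appear in [3].

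Apply (7), with $n=1$ and the same $b,V,r$, to each coordinate of $Zf/\|f\|_\infty$. This gives $\|Zf\|_\infty=O(\varepsilon)$, except with probability $2Ne^{-3t}\le e^{-t}/2$. With (6) and $L\varphi=\lambda\varphi$, we get $\|(\hat L-\hat\lambda)f\|_\infty=O(\varepsilon)$.

Write $\bar L=D-B$, where $B=(p_{ij}/N)$ and $D=\operatorname{diag}(B\mathbf 1)$. The equation $\hat Lv=\hat\lambda v$ becomes
$$(D-\hat\lambda)u=Bu-(\hat L-\hat\lambda)f-Zu.$$
Here $D_{ii}-\hat\lambda\ge(m-\lambda)/2$, and $\|Bu\|_\infty\le\|u\|=O(\varepsilon)$ by (9). Hence
$$u=y+Mu,\qquad\|y\|_\infty=O(\varepsilon),\qquad M=-(D-\hat\lambda)^{-1}Z.$$

We have $\|M\|=O(\varepsilon)$. Each absolute row sum of a Laplacian is twice the diagonal entry in that row. Since $\bar L_{ii}\le1$ and $\hat L_{ii}\le1+\|Z\|\le2$, we also have $\|M\|_{\infty\to\infty}=O(1)$. Iterating $k=\lceil2/(1-\tau)\rceil$ times gives
$$\|u\|_\infty\le\sum_{j=0}^{k-1}\|M^jy\|_\infty+\sqrt N\,\|M^ku\|=O(\varepsilon+\sqrt N\varepsilon^{k+1})=O(\varepsilon).\qquad∎$$

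## 5. The hypotheses

The next lemma replaces the separate argument of Pinelis that [10] cites to verify (H3). Its test function follows the idea of Coville's criterion for principal eigenfunctions [2].

**Lemma 4.** *If $w$ is Robinson and Lipschitz, and no row $w(x,\cdot)$ is constant, then (H3) holds.*

*Proof.* Let $d(x_0)=m$. The row at $x_0$ is nonconstant and is maximal on the diagonal, so $w(x_0,x_0)>m$. Choose $a>0$ and an interval $I\ni x_0$ of positive length with $w\ge m+a$ on $I^2$.

For $\theta>0$, put $u=\mathbf 1_I/(d-m+\theta)$ and $\bar u=\int u$. Since $d(x)-m\le K|x-x_0|$, we have $\bar u\to\infty$ as $\theta\to0$. For small $\theta$,
$$\langle(L-m)(u-\bar u),u-\bar u\rangle=\int(d-m)u^2-\iint(w(x,y)-m)u(x)u(y)\,dx\,dy\le\bar u-a\bar u^2<0.\qquad∎$$

The "nice" graphons of [10] are $w=R(|x-y|)$ with $R\in C^1[0,1]$ and $R'<0$ on $(0,1)$. They clearly satisfy (H1) and (H2), and Lemma 4 gives (H3). They satisfy (H4) because
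$$s(x)=2R(0)-R(x)-R(1-x)\ge R(0)-R(1/2)>0.$$

**Proposition 5.** *There is a Robinson graphon satisfying (H1) and (H3) for which (1) fails for every $\eta>0$, although $\partial_xw$ exists everywhere and vanishes only on the diagonal, and $d'$ exists everywhere and has exactly one zero.*

*Proof.* For $k\ge2$, let $N_k=2^{k^2}$ and $J_k=[2^{-k},2^{-k}+3\cdot4^{-k}]$. These intervals are disjoint. Define $q=1$ outside them and $q=N_k^{-3}$ on the middle third of $J_k$. Interpolate linearly on the outer thirds, so that $q$ is continuous on $(0,1]$.

Put $h(x)=\int_0^xq$. Since $0\le x-h(x)\le4x^2$, we have $h'=q>0$ everywhere, including at $0$. Let $w(x,y)=1-(h(x)-h(y))^2$. Then
$$\partial_xw=-2q(x)(h(x)-h(y)),\qquad d'(x)=-2q(x)\Big(h(x)-\int_0^1h\Big).$$
Together with Lemma 4, this verifies all the stated properties of $w$.

Take $N=N_k$ with $k$ large. The middle third of $J_k$ contains $n\ge N4^{-k}$ of the points $i/N$. Replace their values of $h$ by a single one of these values. This changes each edge probability by at most $4N^{-3}$, and so changes the law of the graph by at most $2/N$ in total variation. In the new model these $n$ vertices are exchangeable.

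Run the algorithm after a uniformly random relabelling, which only settles its arbitrary choices. Given the set of ranks that these $n$ vertices receive, the rank of each one is uniform on that set. So each such vertex $i$ has probability at least $1/2$ of receiving a rank farther than $n/10$ from both $i$ and $N+1-i$. Consequently, with probability at least $1/3$, this happens to at least $n/4$ of them.

In the original model, the total error is therefore at least $n^2/40\ge N^{2-4/k}/40$, in both orientations, with probability at least $1/3-2/N$. ∎

## Appendix. The post-processed estimator

By (2), post-processing is not needed for the rate in [10]. For completeness, we show that their estimator $\tilde\sigma$ also satisfies (2). Here $\rho=1$, and vertex $i$ is identified with $i/N$.

Fix $0<\alpha<\beta<1/2$ and $\mu=(\alpha+\beta)/2$. Put
$$\Psi_+(x)=\int_{1-\alpha}^1w(x,y)\,dy,\qquad\Psi_-(x)=\int_0^\alpha w(x,y)\,dy.$$
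In addition to (H1)–(H3), assume:

- **(H5)** $\Psi_+'\ge c>0$ almost everywhere on $[0,1-\mu]$, and $\min_{[1-\alpha,1]}\Psi_+>\Psi_+(1-\beta)$. The same holds for $x\mapsto\Psi_-(1-x)$.

The first condition follows by integrating the "distinguishability inequality" of [10]. The second is their "mean distance inequality". Since $s\ge|\Psi_\pm'|$, (H5) implies (H4).

Nice graphons satisfy (H5) whenever $\beta>2\alpha$, which covers the choice $(0.05,0.31)$ in [10]. Indeed, on $[0,1-\alpha]$ the derivative $\Psi_+'(x)=R(1-\alpha-x)-R(1-x)$ is continuous and positive. On $[1-\alpha,1]$ we have $\Psi_+\ge\alpha R(\alpha)>\alpha R(\beta-\alpha)\ge\Psi_+(1-\beta)$.

**The algorithm.** A subroutine orders a set $S$ using a disjoint set $T$.

1. Order $T$ spectrally. Let $T_+$ be the vertices of rank at least $(1-\alpha)|T|$, and $T_-$ those of rank at most $\alpha|T|$.
2. For $x\in S$, let $\psi_\pm(x)$ be its number of neighbours in $T_\pm$, divided by $|T|$. Let $U_\pm$ be the set where $\psi_\pm$ is strictly below its $\lceil(1-\beta)|S|\rceil$th smallest value.
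3. Compare each pair in $S$. If both lie in $U_+$, the one with smaller $\psi_+$ comes first. Failing that, if both lie in $U_-$, the one with larger $\psi_-$ comes first. Failing that, a vertex in $U_+$ precedes one outside it. The rule in the remaining cases does not matter.
4. Sort $S$ by the number of vertices declared to precede each vertex.

The algorithm draws two independent uniform partitions $(S_1,S_2,S_3)$ and $(S_1',S_2',S_3')$, each with nonincreasing part sizes differing by at most one. It orders each $S_j$ using $S_{j-1}$, with indices modulo 3. It also orders $S_2'$ using $S_1'$, as a reference.

It then reverses the order of $S_j$ if this brings its normalised ranks closer to those of the reference, in maximum norm on $S_j\cap S_2'$. Finally, the $k$th vertex of $S_j$ receives rank $3(k-1)+j$.

**Proposition 6.** *For $\log N\le t\le N^{1/3}$, with probability $1-O(e^{-t})$, the maximum error of $\tilde\sigma$ is $O(\sqrt{Nt})$. Taking $t=2\delta\log^\gamma N$ with $\delta$ small gives (2) for $\tilde\sigma$.*

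*Proof.* Constants may now depend on $\alpha$ and $\beta$. We use Hoeffding's inequality: an average of $n$ values in $[0,1]$, independent or drawn without replacement, deviates from its mean by $r$ or more with probability at most $2e^{-2nr^2}$. With a union bound, it shows that each of the six parts $S$ satisfies, with the required probability,
$$|S\cap[0,x]|=(x+O(\varepsilon))\,|S|\qquad\text{for all }x\in[0,1].\tag{11}$$

Consider one call of the subroutine. By (11), the $k$th and $l$th vertices of $T$ are joined with probability $w(k/|T|,l/|T|)+O(\varepsilon)$. Sections 3 and 4 used the edge probabilities only to this accuracy, so Theorem 1(b) applies to $T$.

After reflecting $[0,1]$ if necessary, $T_+$ and $T_-$ therefore differ from $T\cap[1-\alpha,1]$ and $T\cap[0,\alpha]$ in $O(N\varepsilon)$ vertices. Given the partitions, the edges between $S$ and $T$ are independent of $T_\pm$. So Hoeffding's inequality and (11) give $\psi_\pm=\Psi_\pm+O(\varepsilon)$ on $S$.

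The function $\Psi_+$ is continuous, and nondecreasing on $[0,1-\alpha]$. By (H5), some $b\in(1-\beta,1-\mu)$ satisfies $\Psi_+(b)<\min_{[1-\mu,1]}\Psi_+$. Hence, for some $c'>0$, we have $\Psi_+(y)-\Psi_+(x)\ge c'(y-x)$ whenever $x\le b$ and $x<y$. So there is a constant $C_1$ such that, on $S$,
$$x\le b,\quad y>x+C_1\varepsilon\quad\Longrightarrow\quad\psi_+(x)<\psi_+(y).\tag{12}$$

By (11) and (12), the proportion of $y\in S$ with $\psi_+(y)\le\psi_+(x)$ is $x+O(\varepsilon)$ if $x\le b$, and is at least $b-O(\varepsilon)$ otherwise. Thus, for a constant $C_2$, the set $U_+$ contains every vertex of $S$ below $1-\beta-C_2\varepsilon$ and none above $1-\beta+C_2\varepsilon$. The mirror statements hold for $\psi_-$ and $U_-$.

Now take $x,y\in S$ with $y-x>(C_1+2C_2)\varepsilon$. If both lie in $U_+$, or both lie in $U_-$, then (12) or its mirror image shows that they are compared correctly. Otherwise $y\notin U_+$, since $y\in U_+$ would force $x\in U_+$. Likewise $x\notin U_-$. Then $x\le\beta+C_2\varepsilon$, so $x\in U_+$, and the comparison is again correct.

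It follows that the $k$th vertex of $S$ has $k+O(N\varepsilon)$ declared predecessors. By the maximum-norm form of (10), its estimated rank is $k+O(N\varepsilon)$.

Each of the four orderings thus has normalised ranks $x+O(\varepsilon)$ throughout, or $1-x+O(\varepsilon)$ throughout. Except with probability $e^{-\Omega(N)}$, each $S_j\cap S_2'$ meets $[0,1/4]$, where $x$ and $1-x$ differ by at least $1/2$. So the reversal step gives all three parts the orientation of the reference. Up to a global reversal, interleaving then gives vertex $x$ the rank $Nx+O(N\varepsilon)$. ∎
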